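\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}

\title{Antieau's Conjecture by Restriction to the Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Tripathy and Kameko, conjectured by Antieau, that the algebraic classes have index $\ell$ in $H^4(BG;\Z)$ when $G=SL_{\ell^2}/\mu_\ell$ and $\ell$ is an odd prime. Every algebraic class of degree four vanishes on the center of $G$, and the generator does not. The proof uses neither Riemann--Roch nor the structure of the representation ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integral Hodge conjecture predicts that every integral Hodge class on a smooth projective complex variety is the class of an algebraic cycle. Classifying spaces have been a source of counterexamples ever since the torsion classes of Atiyah and Hirzebruch~\cite{AH}, and Totaro's Chow ring $CH^*(BG)$ allows one to pose the question on $BG$ itself~\cite{TotaroClassifying}. Non-torsion examples of this kind were found by Pirutka and Yagita~\cite{PY} and by Kameko~\cite{KamekoTate}. Antieau~\cite{Antieau} added the groups $SL_8/\mu_2$ and $SL_9/\mu_3$ by a machine computation. His Conjecture 1.3 was then proved independently by Tripathy~\cite{Tripathy} and Kameko~\cite{Kameko}, and it is the subject of this paper.

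\begin{thm}\label{main}
Let $\ell$ be an odd prime and $G=SL_{\ell^2}/\mu_\ell$. Pullback identifies $H^4(BG;\Z)$ with $H^4(BSL_{\ell^2};\Z)=\Z c_2$, and the cycle class map $CH^2(BG)\to H^4(BG;\Z)$ has image $\Z\cdot\ell c_2$.
\end{thm}

The substance of the theorem is that every algebraic class is divisible by $\ell$. The earlier proofs reach this in two stages. They first invoke the theorem, which rests on Riemann--Roch without denominators, that $CH^2(BG)$ is generated by Chern classes of representations \cite[Theorem 2.25]{TotaroBook}. They then examine all representations of $G$, using the basis of the representation ring given by monomials in the exterior powers, a product formula for $c_2$, and Lucas's theorem. The second stage can also be found in the literature on cohomological invariants: Bermudez and Ruozzi \cite[\S4]{BR} compute the relevant greatest common divisor, taking the divisibility from \cite[Part 2, Lemma 11.4]{GMS}.

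We replace both stages by the following argument, which is carried out in Section~\ref{center}. Let $Z$ be the center of $G$, a group of order $\ell$, and let $x\in H^4(BG;\Z)$ be algebraic. The projective bundle formula shows that the pullback of $x$ under the multiplication $G\times Z\to G$ has no mixed term. It follows that the squaring map of $Z$ multiplies $x|_Z$ by $2$. But squaring multiplies all of $H^4(BZ;\Z)$ by $4$, so $x|_Z=0$. On the other hand, a single one-parameter subgroup through $Z$ shows that $c_2|_Z\ne0$.

Several of the ingredients are borrowed. Multiplication by a central subgroup is a familiar device in group cohomology, as in~\cite{BH}, and the K\"unneth property we use for Chow rings is Totaro's \cite[Lemma 2.12]{TotaroBook}. Restriction to the center has been studied for the Rost invariant of simply connected groups; see~\cite{GQ}. The value of $c_2$ on our one-parameter subgroup occurs in \cite[\S4.1]{BR}, where it serves to find the integral invariant quadratic forms. What we have not seen elsewhere is the use of the center to bound the algebraic classes. The two easier assertions of the theorem, that $c_2$ descends to $BG$ and that $\ell c_2$ is algebraic, are proved in Sections~\ref{background} and~\ref{chern} by short forms of known arguments, credited there. No result of \cite{Antieau,BR,Kameko,Tripathy} is assumed.

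\section{Background and Notation}\label{background}

Groups and varieties are over $\mathbb C$, and cohomology has integer coefficients. We write $n=k\ell$ and $G=SL_n/\mu_\ell$, with quotient map $\pi\colon SL_n\to G$. The theorem concerns $k=\ell$, but the second letter helps to distinguish the kernel $\mu_\ell$ of $\pi$ from the center $\mu_k$ of $G$.

For a linear algebraic group $H$, an \emph{approximation} to $BH$ is a quotient variety $U/H$, where $U$ is an invariant open subset of a representation, $H$ acts freely on $U$, and the complement of $U$ has large codimension. In any fixed range of degrees, such varieties compute the cohomology of $BH$ and define its Chow ring. The cycle class map $CH^*(BH)\to H^{2*}(BH)$ is a ring homomorphism, natural in $H$ and compatible with Chern classes~\cite{TotaroClassifying}. We call the classes in its image \emph{algebraic}. Thus Chern classes of representations are algebraic, and so are pullbacks of algebraic classes along homomorphisms.

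We use the standard rings
\[
H^*(BSL_n)=\Z[c_2,\dots,c_n],\qquad H^*(B\Gm)=\Z[t],\qquad H^*(B\mu_k)=\Z[u]/(ku),
\]
where $u$ is the restriction of $t$. The $r$th power map of $\Gm$ or $\mu_k$ multiplies $t$ or $u$ by $r$, and therefore acts on $H^4$ by $r^2$. Since $G$ is connected with finite fundamental group, $H^2(BG)=\operatorname{Hom}(\pi_1G,\Z)=0$.

Suppose for the rest of this section that $k=\ell$ is an odd prime. We check that
\begin{equation}\label{iso}
\pi^*\colon H^4(BG)\longrightarrow H^4(BSL_n)=\Z c_2\quad\text{is an isomorphism.}
\end{equation}
This is due to Antieau \cite[Proposition 2.7]{Antieau}; the idea of comparing with $SL_\ell$ is taken from \cite[\S2]{Tripathy}. The space $K=K(\Z/\ell,2)$ has $H^4(K)=0$ and $H^5(K)=\Z/\ell$~\cite{EM}. The Serre spectral sequence of the fibration $BSL_n\to BG\to K$ therefore gives an exact sequence
\[
0\longrightarrow H^4(BG)\xrightarrow{\ \pi^*\ }H^4(BSL_n)\xrightarrow{\ \tau_n\ }\Z/\ell,
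\]
with $\tau_n$ the transgression. The embedding $SL_\ell\to SL_n$, $A\mapsto\diag(A,\dots,A)$, is the identity on $\mu_\ell$, so it induces a map of the corresponding fibrations over $K$. It pulls $c_2$ back to $\ell c_2$ by the Whitney formula. Hence $\tau_n(c_2)=\tau_\ell(\ell c_2)=0$, which proves~\eqref{iso}.

\section{Restriction to the Center}\label{center}

In this section $k$ and $\ell$ may be any positive integers. Fix an algebraic class $x\in H^4(BG)$ and write $\pi^*x=ac_2$. Our aim is to show that $\ell$ divides $a$. We first claim that for every homomorphism $\iota\colon\mu_k\to G$ with central image,
\begin{equation}\label{vanish}
2\,\iota^*x=0\quad\text{in }H^4(B\mu_k).
\end{equation}

Let $X$ be an approximation to $BG$ and let $Y=(\mathbb A^{N+1}\setminus0)/\mu_k$ with $N$ large, so that $X\times Y$ is an approximation to $B(G\times\mu_k)$. The map $v\mapsto v^{\otimes k}$ identifies $Y$ with the complement of the zero section in $\mathcal O_{\mathbb P^N}(-k)$. So $X\times Y$ is open in a line bundle over $X\times\mathbb P^N$. Pullback to a line bundle and restriction to an open subset are both surjective on Chow groups, and $CH^*(X\times\mathbb P^N)$ is generated over $CH^*(X)$ by the hyperplane class \cite[Proposition 1.8 and Theorem 3.3]{Fulton}. Since the hyperplane class pulls back to $\pm u$, every algebraic class on $B(G\times\mu_k)$ is a polynomial in $u$ with coefficients pulled back from $H^*(BG)$.

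Because $\iota$ is central, the map $m\colon G\times\mu_k\to G$ given by $m(g,z)=g\,\iota(z)$ is a homomorphism. Thus $m^*x$ is algebraic and is such a polynomial. It has no linear term, as $H^2(BG)=0$, so
\[
m^*x=y+bu^2\qquad\text{with }y\in H^4(BG),\ b\in\Z.
\]
Restricting to the two factors gives $y=x$ and $bu^2=\iota^*x$. Now pull this equation back along $\mu_k\to G\times\mu_k$, $z\mapsto(\iota(z),z)$. The right side becomes $\iota^*x+\iota^*x$. The left side becomes $4\,\iota^*x$, because $m(\iota(z),z)=\iota(z^2)$. This proves~\eqref{vanish}.

To apply the claim, consider the one-parameter subgroup
\[
\lambda\colon\Gm\to SL_n,\qquad\lambda(z)=\diag(z,\dots,z,z^{1-n}).
\]
The quadratic term of $(1+t)^{n-1}(1+(1-n)t)$ is $\lambda^*c_2=-\binom n2t^2$. For $z\in\mu_n$, the matrix $\lambda(z)$ is the scalar $z$. In particular $\pi\lambda$ kills $\mu_\ell$, so there is a homomorphism $\varphi\colon\Gm\to G$ with
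\[
\varphi(z^\ell)=\pi\lambda(z).
\]
Write $\varphi^*x=qt^2$ with $q\in\Z$. Pulling $x$ back along the two sides of the last identity gives $\ell^2q=-\binom n2a$, that is,
\begin{equation}\label{level}
(1-n)\,a=\ell\cdot\frac{2q}{k}.
\end{equation}
Every element of $\mu_k$ is the $\ell$th power of an element of $\mu_n$, so $\iota=\varphi|_{\mu_k}$ has central image. As $\iota^*x=qu^2$, the claim~\eqref{vanish} says that $2q/k$ is an integer. Reducing~\eqref{level} modulo $\ell$ now gives
\begin{equation}\label{divisible}
\ell\mid a.
\end{equation}

Algebraicity was used only to write $m^*x$ as a polynomial in $u$. For a general cohomology class this step fails, since the K\"unneth formula for $H^4(BG\times B\mu_k)$ also has the term $\operatorname{Tor}(H^3(BG),H^2(B\mu_k))$.

\section{Two Second Chern Classes}\label{chern}

Let $k=\ell$ be an odd prime again. To show that $\ell c_2$ is algebraic we use an exterior power and a power sum, as in \cite[\S4.2]{BR} and \cite[\S3]{Tripathy}, and we evaluate them on the circle $\diag(z,z^{-1},1,\dots,1)$, as in~\cite{Kameko}.

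For a representation $\rho$ of $SL_n$, define the integer $C_2(\rho)$ by $c_2(\rho)=C_2(\rho)\,c_2$. The weights $w_j$ of $\rho$ on this circle sum to zero, so $c_2(\rho)$ restricts to $\sum_{i<j}w_iw_j\,t^2=-\frac12\sum_jw_j^2\,t^2$. Since $c_2$ restricts to $-t^2$, we have
\[
C_2(\rho)=\tfrac12\sum_jw_j^2.
\]
This formula is additive, so it extends to virtual representations.

Let $V$ be the standard representation, and let $p_\ell$ be the virtual representation with character $z_1^\ell+\dots+z_n^\ell$. By Newton's identities, $p_\ell$ is an integer combination of products $\Lambda^{i_1}V\otimes\dots\otimes\Lambda^{i_r}V$ with $i_1+\dots+i_r=\ell$. The subgroup $\mu_\ell$ acts trivially on all such products, so both $p_\ell$ and $\Lambda^\ell V$ descend to $G$. The nonzero weights of $p_\ell$ on the circle are $\pm\ell$, each occurring once, and those of $\Lambda^\ell V$ are $\pm1$, each occurring $\binom{n-2}{\ell-1}$ times. Hence
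\[
C_2(p_\ell)=\ell^2,\qquad C_2(\Lambda^\ell V)=\frac{(n-2)(n-3)\cdots(n-\ell)}{(\ell-1)!}.
\]
The only factor in this fraction divisible by $\ell$ is $n-\ell$, and it is not divisible by $\ell^2$. The two integers therefore have greatest common divisor $\ell$, and $\ell c_2$ is the pullback of an algebraic class on $BG$. Together with~\eqref{iso} and~\eqref{divisible}, this proves Theorem~\ref{main}.\qed

\medskip

The same argument recovers the computation in \cite[\S3]{Tripathy} of the image of $CH^2(BG)$ in $\Z c_2$ for every prime $\ell$ and every $k$. This image always contains $\ell^2c_2$, and it lies in $\Z\cdot\ell c_2$ by~\eqref{divisible}. If $\ell\mid k$, the preceding paragraph applies unchanged and the index is $\ell$. If $\ell\nmid2k$, the index is again $\ell$, because $C_2(V\otimes V^*)=2n$. In the remaining case $\ell=2$ and $k$ is odd; then~\eqref{level} forces $4\mid a$, and the index is $4$.

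\begin{thebibliography}{GMS03}

\bibitem[AH62]{AH}
M.~F. Atiyah and F.~Hirzebruch.
\newblock Analytic cycles on complex manifolds.
\newblock {\em Topology}, 1:25--45, 1962.

\bibitem[Ant15]{Antieau}
B.~Antieau.
\newblock On the integral Tate conjecture for finite fields and representation theory.
\newblock arXiv:1504.04879, 2015.

\bibitem[BH93]{BH}
C.~Broto and H.-W. Henn.
\newblock Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 44:155--163, 1993.

\bibitem[BR13]{BR}
H.~Bermudez and A.~Ruozzi.
\newblock Degree 3 cohomological invariants of groups that are neither simply connected nor adjoint.
\newblock arXiv:1305.2899, 2013.

\bibitem[EM54]{EM}
S.~Eilenberg and S.~Mac~Lane.
\newblock On the groups $H(\Pi,n)$, II: Methods of computation.
\newblock {\em Ann. of Math. (2)}, 60:49--139, 1954.

\bibitem[Ful98]{Fulton}
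W.~Fulton.
\newblock {\em Intersection theory}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

\bibitem[GMS03]{GMS}
S.~Garibaldi, A.~Merkurjev, and J.-P. Serre.
\newblock {\em Cohomological invariants in Galois cohomology}, volume~28 of {\em University Lecture Series}.
\newblock Amer. Math. Soc., 2003.

\bibitem[GQ06]{GQ}
S.~Garibaldi and A.~Qu\'eguiner-Mathieu.
\newblock Restricting the Rost invariant to the center.
\newblock arXiv:math/0607740, 2006.

\bibitem[Kam15]{KamekoTate}
M.~Kameko.
\newblock On the integral Tate conjecture over finite fields.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 158(3):531--546, 2015.

\bibitem[Kam16]{Kameko}
M.~Kameko.
\newblock Representation theory and the cycle map of a classifying space.
\newblock arXiv:1601.06199, 2016.

\bibitem[PY14]{PY}
A.~Pirutka and N.~Yagita.
\newblock Note on the counterexamples for the integral Tate conjecture over finite fields.
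\newblock arXiv:1401.1620, 2014.

\bibitem[Tot99]{TotaroClassifying}
B.~Totaro.
\newblock The Chow ring of a classifying space.
\newblock In {\em Algebraic $K$-theory (Seattle, WA, 1997)}, volume~67 of {\em Proc. Sympos. Pure Math.}, pages 249--281. Amer. Math. Soc., 1999.

\bibitem[Tot14]{TotaroBook}
B.~Totaro.
\newblock {\em Group cohomology and algebraic cycles}, volume 204 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 2014.

\bibitem[Tri16]{Tripathy}
A.~Tripathy.
\newblock Further counterexamples to the integral Hodge conjecture.
\newblock arXiv:1601.06170, 2016.

\end{thebibliography}
\end{document}
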